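\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\fH}{\mathfrak H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of the Rayleigh--Taylor transition]{A short proof of the Rayleigh--Taylor transition in 2d water waves with point vortices}
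\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Q.~Su proved that, for an open set of Gevrey-2 water waves carrying two point vortices, the infimum of the Taylor sign coefficient passes from nearly $1$ to an arbitrarily large negative value. We give a short proof of this theorem. In Lagrangian variables the singular integrals are controlled by the Fourier transform of a difference quotient, and the solution comes from one application of the contraction principle around an explicit motion. The proof uses no energy estimates, no moving Riemann map and no symmetry. As a byproduct we obtain Gevrey-2 local wellposedness for data of any size.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and main result}
An ideal fluid of unit density fills a planar region $\Omega(t)$ of infinite depth below a free surface $\Sigma(t)$. With unit gravity and no surface tension, its velocity $v$ and pressure $P$ satisfy
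\begin{equation}\label{euler}
\begin{cases}
v_t+v\cdot\nabla v=-\nabla P-(0,1),\qquad \operatorname{div}v=0 &\text{in }\Omega(t),\\
P=0\ \text{ on }\Sigma(t),\qquad \Sigma(t)\text{ moves with }v.
\end{cases}
\end{equation}
We take the vorticity to be $\sum_{j=1}^N\lambda_j\delta_{z_j(t)}$ and write $\lambda_j=2\pi\kappa_j$. Identifying the plane with $\C$, this means that
\begin{equation}\label{split}
\bar v=Q+\mathcal U,\qquad Q(w,t)=\sum_{j=1}^N\frac{\kappa_j}{i(w-z_j(t))},
\end{equation}
where $\mathcal U$ is holomorphic in $\Omega(t)$ and vanishes at infinity. The equations \eqref{euler} hold away from the vortices, and each vortex is carried by the regular part of the velocity:
\begin{equation}\label{law}
\dot z_j=\Big(v(w,t)-\frac{i\kappa_j}{\bar w-\bar z_j}\Big)\Big|_{w=z_j}.
\end{equation}

The \emph{Taylor sign coefficient} is $-\partial P/\partial\vec n$, where $\vec n$ is the outward unit normal to $\Sigma(t)$. Its positivity underlies the Sobolev theory of water waves, from the small data results of Nalimov \cite{Nalimov}, Yosihara \cite{Yosihara} and Craig \cite{Craig} to the work of Wu \cite{Wu}, who proved that positivity is automatic for irrotational waves in deep water. Where the coefficient is negative, short waves grow at an unbounded rate \cite{Taylor,Ebin}. Analytic data can be treated whatever the sign \cite{KN,ABZ}. For the Muskat problem, the analogous sign condition can be lost in finite time \cite{CCFGL}. Su \cite{Su1} found that point vortices near the surface can make the coefficient negative, and proved wellposedness when it is positive; see \cite{SSW} for global solutions with a retreating pair.

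In \cite[Theorem 1]{Su2}, Su showed that one solution can pass from the stable regime to the unstable one. Our purpose is to give a short proof of that theorem. For $L>0$, let $X_L$ be the Gevrey-2 space used there, with norm
\[
\|f\|_{X_L}^2=\sum_{n\ge0}\frac{L^{2n}}{(n!)^4}\|\partial_\alpha^nf\|_{L^2(\R)}^2 .
\]
A datum consists of two real functions in $X_L$ and the positions of the vortices. Definitions \ref{defdata} and \ref{defsol} give the precise notions of datum and solution.

\begin{theorem}\label{main}
Let $0<\eta_0<1$, $\eta_1>0$ and $L>0$. There are strengths $\lambda_1=-\lambda_2$, a time $T_0>0$ and a nonempty open set $\mathcal O\subset X_L\times X_L\times\C^2$ with the following property. For each datum in $\mathcal O$, the system \eqref{euler}--\eqref{law} has a unique Gevrey-2 solution on $[0,T_0]$. This solution is smooth, and
\begin{enumerate}
\item $\inf_{\Sigma(0)}(-\partial P/\partial\vec n)\ge1-\eta_0$;
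\item $\inf_{\Sigma(T_0)}(-\partial P/\partial\vec n)\le-\eta_1$.
\end{enumerate}
The same statement holds with $\Sigma(0)$ and $\Sigma(T_0)$ exchanged.
\end{theorem}

The method also gives the following Lagrangian counterpart of \cite[Theorem 2]{Su2}. It is not needed for Theorem \ref{main}.

\begin{theorem}\label{lwp}
Fix any $N$, any real strengths and any $L>0$. Every datum in $X_L\times X_L\times\C^N$ has a neighborhood whose elements have unique Gevrey-2 solutions on a common interval $[0,T]$. These solutions are smooth and depend on the datum in a Lipschitz way.
\end{theorem}

\subsection{The difficulty and our strategy}
The mechanism is Su's: a counter-rotating pair rises toward the surface so fast that the surface has no time to react. The difficulty is to construct the solution for the whole ascent, although the problem becomes illposed in Sobolev spaces on the way. In \cite{Su2} this is done in Riemann mapping variables. That proof uses quasilinear energy estimates in the norms $X_L$, Fa\`a di Bruno estimates for the vortex terms, an iteration in which powers of the depth are tracked, and the gluing of a forward and a backward solution. We replace these steps by three observations.

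\smallskip
\noindent\emph{The Lagrangian equations can be integrated directly.} They contain no transport term. The time derivatives of the position and of the velocity each cost half a derivative. In a Gevrey-2 norm with shrinking radius, integration in time gains half a derivative. So the ordinary contraction principle applies.

\smallskip
\noindent\emph{The singular integrals reduce to products.} Apart from the flat Hilbert transform, all kernels are power series in difference quotients $(f(\alpha)-f(\beta))/(\alpha-\beta)$. Such a quotient belongs to a Gevrey algebra on $\R^2$, at the price of exactly the half derivative that we can afford.

\smallskip
\noindent\emph{A narrow pair is a regular perturbation.} We fix the strength and the initial and final depths, and let the separation $2\eps$ tend to zero. The ascent then takes a time of order $\eps$. Apart from the translation speed of the pair, every term in the equations stays bounded.

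\smallskip
Several ingredients are borrowed. The rising pair, the limiting profile of the Taylor coefficient and the use of Gevrey-2 spaces with shrinking radius are from \cite{Su2}. Finding the Taylor coefficient by differentiating the holomorphicity constraint is the method of \cite{Wu}, used with vortices in \cite{Su1}. Norms with the supremum in time inside the Fourier integral were used for vortex sheets by Duchon and Robert \cite{DR}. The identities \eqref{logkernel} and \eqref{FT} below are classical.

\subsection{Outline of the paper}
Section \ref{prelim} reduces the problem to the boundary and proves the basic inequalities. Section \ref{quant} states a quantitative theorem. Sections \ref{system} and \ref{estimates} write the equations of a narrow pair and estimate them. Section \ref{fixed} proves the quantitative theorem, and Section \ref{sign} deduces Theorem \ref{main}. Theorem \ref{lwp} is proved in the appendix.

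\section{Preliminaries}\label{prelim}

\subsection{The equations on the free boundary}
Put $\Delta f(\alpha,\beta)=(f(\alpha)-f(\beta))/(\alpha-\beta)$. Let $z=\alpha+\zeta$, with $\zeta\in H^3(\R)$, be a \emph{chord-arc} curve, that is, $\inf|\Delta z|>0$. Let $\Omega$ be the region below it. For $f\in H^1(\R)$ define
\[
\mathcal Cf(w)=\frac1{2\pi i}\int\frac{f(\beta)z_\beta(\beta)}{w-z(\beta)}\,d\beta,\qquad
\fH f(\alpha)=\frac1{\pi i}\,\mathrm{p.v.}\!\int\frac{f(\beta)z_\beta(\beta)}{z(\alpha)-z(\beta)}\,d\beta .
\]
For the flat curve we write $\HH$ in place of $\fH$. It has symbol $-\sgn\xi$ and sends real functions to imaginary ones.

We use the following classical consequences of the Cauchy and Plemelj formulas (see \cite{Mus,Wu}). The function $\mathcal Cf$ is holomorphic in $\Omega$, vanishes at infinity and has trace $\frac12(I+\fH)f$. We have $\fH f=f$ exactly when $f$ is the trace of a function holomorphic in $\Omega$ and vanishing at infinity, and that function is then $\mathcal Cf$. We have $\fH f=-f$ exactly when the same holds above the curve, and then $\mathcal Cf=0$ in $\Omega$. Finally, $\fH^2=I$.

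Since $z_\beta/(z(\alpha)-z(\beta))=1/(\alpha-\beta)-\partial_\beta\log\Delta z$, integration by parts gives
\begin{equation}\label{logkernel}
\fH=\HH+K[\log(1+\Delta\zeta)],\qquad\text{where}\quad K[k]f(\alpha)=\frac1{\pi i}\int k(\alpha,\beta)f_\beta(\beta)\,d\beta .
\end{equation}
The logarithm is the continuous branch that vanishes at infinity.

\begin{definition}\label{defdata}
A \emph{datum} is a tuple $(W_0,U_0,z_1(0),\dots,z_N(0))$ such that $W_0,U_0\in X_L$ are real, the curve $Z_0=\alpha+(I+\HH)W_0$ is chord-arc, and the $z_j(0)$ are distinct points below it. The functions $Z_0$ and $F_0=(I+\HH)U_0$ extend holomorphically to the lower half-plane. By the argument principle, $Z_0$ maps that half-plane conformally onto the region $\Omega(0)$ below the curve. The initial velocity is given by \eqref{split} with $\mathcal U(\cdot,0)=F_0\circ Z_0^{-1}$.
\end{definition}

\begin{definition}\label{defsol}
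A \emph{Gevrey-2 solution} on $[0,T]$ is a solution of \eqref{euler}--\eqref{law} with the following properties. The vortices remain distinct and inside the fluid. Away from them, $v$ and $P$ are $C^1$ up to the surface. The trajectories $z_t=v(z,t)$, $z(\cdot,0)=Z_0$, parametrize $\Sigma(t)$ as a chord-arc curve, and $z-\alpha\in C^2([0,T];X_{L'})$ for some $L'>0$. The solution is \emph{smooth} if $z$, the $z_j$, and $v,P$ away from the vortices are $C^\infty$.
\end{definition}

\begin{remark}
The data are described in the coordinates of \cite{Su2}. The norms used there are slight variants of $X_L$, which is immaterial because $L$ is arbitrary. Solutions that are Gevrey-2 in the Riemann variable also satisfy Definition \ref{defsol}. Indeed, the particle labels are obtained from the flow of a Gevrey-2 vector field on $\R$, and the class $\bigcup_LX_L$ is stable under such flows \cite[Theorem 4.3]{NR} and under composition with them \cite{KMR}. This remark is not used in the proofs.
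\end{remark}

We write $z=\alpha+\zeta$ and $u=z_t$, and we set
\[
r_j=\frac1{z-z_j},\qquad q=Q\circ z=-i\sum_j\kappa_jr_j,\qquad J(g)=\frac1{2\pi i}\int u\,\overline{z_\alpha g}\,d\alpha .
\]
Thus $J(r_j)=\overline{\mathcal C\bar u(z_j)}$. With a real function $b$ still to be determined, consider the system
\begin{equation}\label{S}
\zeta_t=u,\qquad u_t=i(bz_\alpha+\zeta_\alpha),\qquad \dot z_j=V_j:=J(r_j)+\sum_{k\ne j}\frac{i\kappa_k}{\bar z_j-\bar z_k},
\end{equation}
and the quantity
\[
E=(I-\fH)(\bar u-q)=(I-\fH)\bar u-2q .
\]
The two expressions agree because $\fH q=-q$. Every datum has $E(0)=0$.

\begin{lemma}\label{reduction}
Every Gevrey-2 solution satisfies \eqref{S} with a real $b(t)\in H^2$, and has $E\equiv0$. Conversely, let $\zeta\in C^\infty([0,T];X_{L'})$ and smooth curves $z_j$ satisfy \eqref{S} and $E\equiv0$, with $z$ chord-arc and the $z_j$ distinct and below it. Then they come from exactly one Gevrey-2 solution, it is smooth, and
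\begin{equation}\label{taylor}
-\frac{\partial P}{\partial\vec n}=(1+b)|z_\alpha| .
\end{equation}
\end{lemma}

\begin{proof}
For a solution, $P$ vanishes on the surface, so $-\nabla P=i(1+b)z_\alpha$ there with $b$ real. Euler's equation $u_t=-\nabla P-i$ is then the second equation of \eqref{S}, and it shows that $b\in H^2$. Since $\bar u-q$ is the trace of $\mathcal U$, we have $E=0$ and $\mathcal U=\mathcal C(\bar u-q)=\mathcal C\bar u$. Hence \eqref{law} reads $\dot z_j=V_j$.

For the converse, the velocity must be $\bar v=Q+\mathcal C\bar u$. Since $E=0$, the trace of $v$ is $u$, so the surface moves with $v$. Also \eqref{law} holds. The identities $\partial_w\mathcal Cf=\mathcal C(f_\alpha/z_\alpha)$ and $\partial_t\mathcal Cf=\mathcal C(f_t-uf_\alpha/z_\alpha)$ show that $v$ is smooth up to the surface. The function $\partial_t\bar v$ is meromorphic without residues in the simply connected region $\Omega(t)$, so it has a primitive $\Phi$. Put $P=-\re\Phi-\frac12|v|^2-\im w$. Then Euler's equation holds away from the vortices. On the surface, $-\nabla P=u_t+i=i(1+b)z_\alpha$, which is parallel to $\vec n=iz_\alpha/|z_\alpha|$. This gives \eqref{taylor}, and shows that $P$ is constant on $\Sigma(t)$. We choose the constant in $\Phi$ so that $P=0$ there.
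\end{proof}

It remains to choose $b$ so that $E$ stays zero. By \eqref{logkernel}, every solution of \eqref{S} satisfies
\begin{equation}\label{Et}
E_t=-i(I-\fH)(b\bar z_\alpha)-S,
\end{equation}
where
\begin{equation}\label{defS}
S=i(I-\fH)\bar\zeta_\alpha+K\Big[\frac{\Delta u}{1+\Delta\zeta}\Big]\bar u+2R,\qquad R=i\sum_j\kappa_jr_j^2(u-V_j).
\end{equation}
Here $R$ is the value of $q_t$. Therefore $\im E_t=0$ if and only if
\begin{equation}\label{beq}
\cL b:=\re(I-\fH)(b\bar z_\alpha)=-\im S .
\end{equation}

\subsection{Function spaces}
On $\R^d$, $d=1,2$, write $\jap\xi=1+\sum_k|\xi_k|$. For $\sigma\ge0$ let $G^s_\sigma$ be the space with norm $\|\jap\xi^se^{\sigma\jap\xi^{1/2}}\hat f\|_{L^2}$. Thus $G_0^s=H^s$, and $G^0_\sigma\subset G^s_{\sigma'}$ for all $s$ when $\sigma'<\sigma$. For $x\ge0$ we have
\[
\tfrac1{16}e^{2x}\le\sum_{n\ge0}(x^n/n!)^4\le e^{4x},
\]
the lower bound because $e^{x/2}\le2\sup_nx^n/n!$. Taking $x=(L|\xi|)^{1/2}$ gives the continuous embeddings
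\begin{equation}\label{embed}
G^0_{2\sqrt L}\subset X_L\subset G^s_\sigma\qquad(\sigma<\sqrt L).
\end{equation}

Now let $0\le\sigma\le1$ and $T>0$, and put $\phi(t)=\sigma(1-\frac t{2T})$. For a function $f$ on $\R^d\times[0,T]$ set
\[
f^*(\xi)=\sup_{0\le t\le T}e^{\phi(t)\jap\xi^{1/2}}|\hat f(\xi,t)|,\qquad \|f\|_{B^s}=\|\jap\xi^sf^*\|_{L^2}.
\]
Let $B^s$ be the Banach space of all $f$ with $\hat f\in L^2(\R^d;C([0,T]))$ and $\|f\|_{B^s}<\infty$. Its time-independent elements form $G^s_\sigma$, with the same norm. Dominated convergence and Minkowski's inequality give
\begin{equation}\label{mink}
B^s\subset C([0,T];G^s_{\sigma/2}),\qquad \|f-f(0)\|_{B^s}\le\int_0^T\|f_t\|_{G^s_\sigma}\,dt
\end{equation}
for $f\in C^1([0,T];G^s_\sigma)$. Conjugation, $\HH$ and multiplication by functions in $C([0,T])$ are clearly bounded on $B^s$, and $\partial_\alpha$ maps $B^{s+1}$ to $B^s$.

\subsection{Kernel estimates in Gevrey spaces}
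All the inequalities that we need are in the next lemma.

\begin{lemma}\label{tools}
The following hold with constants independent of $\sigma\in[0,1]$ and $T$.
\begin{enumerate}
\item[(a)] For $2\le s\le3$ and $d\le2$, $\|fg\|_{B^s}\le C\|f\|_{B^s}\|g\|_{B^s}$ and $\|f\|_{L^\infty}\le C\|f\|_{B^2}$.
\item[(b)] $\|\Delta f\|_{B^2(\R^2)}\le C\|f\|_{B^{5/2}(\R)}$.
\item[(c)] $\|K[k]f\|_{B^2(\R)}\le C\|k\|_{B^2(\R^2)}\|f\|_{B^1(\R)}$.
\item[(d)] The map $p\mapsto(\alpha-p)^{-1}$ is bounded and Lipschitz from $\{p\in C([0,T]):\im p\le-\frac12\}$ to $B^3(\R)$.
\item[(e)] If $\sigma>0$, then $\|\int_0^tf\,\|_{B^{s+1/2}}\le\frac{2T}\sigma\|f\|_{B^s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\jap\xi^{1/2}\le\jap{\xi-\eta}^{1/2}+\jap\eta^{1/2}$, we have $(fg)^*\le f^**g^*$. Now use $\jap\xi^s\le C(\jap{\xi-\eta}^s+\jap\eta^s)$, Young's inequality, and $\|f^*\|_{L^1}\le C\|f\|_{B^2}$.

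(b) From $\Delta(e^{ik\alpha})=i\int_0^ke^{i\xi\alpha+i(k-\xi)\beta}\,d\xi$ we obtain
\begin{equation}\label{FT}
\widehat{\Delta f}(\xi,\eta)=\pi i\,(\sgn\xi+\sgn\eta)\,\hat f(\xi+\eta).
\end{equation}
On the support of this function, $\jap{(\xi,\eta)}=\jap{\xi+\eta}$. Integrating along the segments $\xi+\eta=k$, we get
\[
\|\Delta f\|_{B^2}^2=4\pi^2\int|k|\jap k^4f^*(k)^2\,dk\le4\pi^2\|f\|_{B^{5/2}}^2 .
\]

(c) By Plancherel's theorem in $\beta$ and $\jap\xi\le\jap{(\xi,\eta)}$,
\[
\jap\xi^2(K[k]f)^*(\xi)\le C\int\jap{(\xi,\eta)}^2k^*(\xi,\eta)\,|\eta|f^*(-\eta)\,d\eta .
\]
Apply the Cauchy--Schwarz inequality.

(d) The Fourier transform of $g_p=(\alpha-p)^{-1}$ is $-2\pi i\,e^{-ip\xi}\mathbf 1_{\xi>0}$. Its modulus is at most $2\pi e^{-|\xi|/2}$, which gives the bound. The Lipschitz estimate follows from (a) and $g_p-g_{p'}=(p-p')g_pg_{p'}$.

(e) For each $\xi$ and $t$,
\[
e^{\phi(t)\jap\xi^{1/2}}\Big|\int_0^t\hat f(\xi,\tau)\,d\tau\Big|\le f^*(\xi)\int_0^te^{-\frac\sigma{2T}(t-\tau)\jap\xi^{1/2}}d\tau\le\frac{2T}{\sigma}\jap\xi^{-1/2}f^*(\xi).\qedhere
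\]
\end{proof}

\section{The main result: a quantitative statement}\label{quant}

\subsection{The initial data}
Let $N=2$ and $\kappa_1=-\kappa_2=\kappa$. Fix depths $h_0,h_1\ge1$ with $\kappa(h_0-h_1)>0$. For $\eps,\rho>0$ put
\[
T_0=\frac{2\eps(h_0-h_1)}\kappa,\qquad h(t)=h_0-\frac{\kappa t}{2\eps},
\]
so that $h(T_0)=h_1$. Let $\mathcal O_{\eps,\rho}$ be the nonempty open subset of $X_L\times X_L\times\C^2$ defined by
\[
\|W_0\|_{X_L}+\|U_0\|_{X_L}+\frac{|z_1(0)+\eps+ih_0|+|z_2(0)-\eps+ih_0|}{\eps}<\rho .
\]

\subsection{The theorem}

\begin{theorem}\label{thmquant}
There are $c,C>0$, depending only on $L,\kappa,h_0,h_1$, such that the following holds if $\eps+\rho\le c$. Every element of $\mathcal O_{\eps,\rho}$ is a datum and has a unique Gevrey-2 solution on $[0,T_0]$. This solution is smooth, and for all $\alpha\in\R$ and $t\in[0,T_0]$,
\begin{equation}\label{profile}
\Big|-\frac{\partial P}{\partial\vec n}(z(\alpha,t),t)-1-4\kappa^2\im\frac1{(\alpha+ih(t))^3}\Big|\le C(\eps+\rho).
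\end{equation}
\end{theorem}

\begin{remark}
Dilating lengths by $1/\eps$ and times by $\eps^{-1/2}$ produces a pair at distance about $2$ whose strength is proportional to the $3/2$ power of its depth, as in \cite[\S7]{Su2}. However, we keep the ratio $h_0/h_1$ fixed. Theorem \ref{thmquant} takes the place of Theorems 3 and 4 of \cite{Su2}, and we do not reproduce their particular ranges of parameters.
\end{remark}

\section{A system for the narrow pair}\label{system}
Write $z_1=m-\eps\ell$ and $z_2=m+\eps\ell$ with $m,\ell$ complex. Then
\[
V_j=\frac{i\kappa}{2\eps\bar\ell}+J(r_j),\qquad r_2-r_1=2\eps\ell\,r_1r_2 .
\]
The factor $\eps$ in the second identity cancels the factor $1/\eps$ in the first. We find
\begin{equation}\label{pair}
\begin{aligned}
q&=2i\kappa\eps\ell\,r_1r_2,\\
R&=i\kappa\big[r_1^2(u-J(r_1))-r_2^2(u-J(r_2))\big]-\kappa^2\frac\ell{\bar\ell}\,r_1r_2(r_1+r_2).
\end{aligned}
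\end{equation}
In terms of $\theta=(\zeta,u,m,\ell)$, the system \eqref{S} becomes
\begin{equation}\label{ode}
\theta_t=\cF(\theta)+\Big(0,0,\frac{i\kappa}{2\eps\bar\ell},0\Big),
\end{equation}
where
\[
\cF(\theta)=\Big(u,\ i(bz_\alpha+\zeta_\alpha),\ \tfrac12J(r_1+r_2),\ J(\ell r_1r_2)\Big)
\]
and $b=b(\theta)$ is to be found from \eqref{beq}. If $\cF$ is dropped, \eqref{ode} has the solution
\[
\theta_*(t)=(0,0,-ih(t),1).
\]
We will show that the true solution stays close to $\theta_*$.

\section{Estimates}\label{estimates}
Let
\[
\cX=B^3\times B^{5/2}\times C([0,T])^2,\qquad \cY=B^{5/2}\times B^2\times C([0,T])^2,
\]
each with the sum of the norms. By Lemma \ref{tools}(e), for $\sigma>0$,
\begin{equation}\label{gain}
\Big\|\int_0^ty\,\Big\|_{\cX}\le\frac{2T}\sigma\|y\|_{\cY}.
\end{equation}
Assume $0<\eps\le\frac16$, and let $\cD$ be the closed subset of $\cX$ defined by
\begin{equation}\label{D}
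\|\zeta\|_{B^3}\le\delta,\qquad\|u\|_{B^{5/2}}\le1,\qquad\im m\le-\tfrac34,\qquad|\ell-1|\le\tfrac12 .
\end{equation}
On $\cD$ we have $\im z_j\le-\frac12$ and $z_1\ne z_2$. Call a map on $\cD$ \emph{regular} if it is bounded and Lipschitz, with constants that depend on $\kappa$ but not on $\eps$, $\sigma$ or $T$.

\begin{proposition}\label{regular}
There is an absolute constant $\delta\in(0,\frac14]$ such that the following hold on $\cD$.
\begin{enumerate}
\item[(i)] $|\zeta|\le\frac14$, $|\zeta_\alpha|\le\frac14$, $\|\fH-\HH\|_{B^2\to B^2}\le\frac12$ and $\|q\|_{B^3}\le C\eps$.
\item[(ii)] Equation \eqref{beq} has a unique real solution $b\in B^2$.
\item[(iii)] The maps $b:\cD\to B^2$ and $\cF:\cD\to\cY$ are regular.
\end{enumerate}
The same is true at a fixed time, with $G^s_\sigma$ and $\C$ in place of $B^s$ and $C([0,T])$. In that setting $\cF$ is $C^\infty$ on the interior of $\cD$.
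\end{proposition}

\begin{proof}
A bounded multilinear expression in regular maps is regular. So is a power series in a regular map with small values in a Banach algebra. We apply these two rules repeatedly, taking $\delta$ small.

By Lemma \ref{tools}(a,b), the kernels $\log(1+\Delta\zeta)$ and $\Delta u/(1+\Delta\zeta)$ are regular with values in $B^2(\R^2)$, and the first has norm $O(\delta)$. By \eqref{logkernel} and Lemma \ref{tools}(c), $\fH$ is regular as an operator on $B^2$, and $\|\fH-\HH\|=O(\delta)$. By Lemma \ref{tools}(a,d), $r_j=g_{z_j}(1+\zeta g_{z_j})^{-1}$ is regular with values in $B^3$. With \eqref{pair}, this proves (i).

By the Cauchy--Schwarz inequality, $J(r_j)$ and $J(\ell r_1r_2)$ are regular with values in $C([0,T])$. Hence \eqref{pair} and \eqref{defS} show that $R$ and $S$ are regular with values in $B^2$.

The operator $\cL$ on the real functions in $B^2$ is regular and depends only on $\zeta$. For $\zeta=0$ it is the identity, because $\re\HH b=0$. So $\|\cL-I\|\le\frac12$, and the Neumann series shows that $\cL^{-1}$ exists and is regular. Thus $b=-\cL^{-1}\im S$ is regular, and so is $\cF$.

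For the last assertion, restrict to time-independent functions. The map $\cF$ was built from bounded real-multilinear maps and convergent power series, including the series for $g_p$ in $p$. It is therefore $C^\infty$.
\end{proof}

\section{Proof of Theorem \ref{thmquant}}\label{fixed}
Fix $\sigma\in(0,1]$ with $\sigma<\sqrt L$, and take $T=T_0$. Constants may depend on $L,\kappa,h_0,h_1$, and $\eps+\rho$ is small. Note that $T\le C\eps$.

\medskip
\noindent\textbf{Step 1: the fixed point.}
An element of $\mathcal O_{\eps,\rho}$ gives an initial state $\theta_0$ with $\zeta_0=(I+\HH)W_0$ and $\bar u_0=(I+\HH)U_0+q(0)$. By \eqref{embed} and Proposition \ref{regular}(i), it is a datum and
\[
\|\theta_0-\theta_*(0)\|_{\cX}\le C(\eps+\rho).
\]
On the part of $\cX$ where $|\ell-1|\le\frac12$, define
\[
\Psi(\zeta,u,m,\ell)=\Big(\zeta,\ u,\ m+\frac{i\kappa}{2\eps}\int_0^t\frac{d\tau}{\bar\ell(\tau)},\ \ell\Big).
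\]
Since $|\kappa|T/(2\eps)=|h_0-h_1|$, this map is Lipschitz with constant $1+4|h_0-h_1|$. It sends the constant function $\theta_*(0)$ to $\theta_*$. For $\theta\in\cD$ put
\[
\Gamma\theta=\Psi\Big(\theta_0+\int_0^t\cF(\theta)\,d\tau\Big).
\]
By \eqref{gain} and Proposition \ref{regular}(iii), the argument of $\Psi$ is within $C(\eps+\rho)$ of $\theta_*(0)$. So $\Gamma$ is well defined, and
\[
\|\Gamma\theta-\theta_*\|_{\cX}\le C(\eps+\rho),\qquad\|\Gamma\theta-\Gamma\theta'\|_{\cX}\le C\eps\|\theta-\theta'\|_{\cX}.
\]
The set $\cD$ contains the ball of radius $\delta$ about $\theta_*$. Hence $\Gamma$ is a contraction of $\cD$. Because $\Psi$ does not change $\ell$, the fixed point $\theta$ solves \eqref{ode} with $\theta(0)=\theta_0$. It satisfies
\begin{equation}\label{close}
\|\theta-\theta_*\|_{\cX}\le C(\eps+\rho)<\delta .
\end{equation}

\medskip
\noindent\textbf{Step 2: return to the fluid.}
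By \eqref{mink}, $\theta$ is continuous in time with values in $G^3_{\sigma/2}\times G^{5/2}_{\sigma/2}\times\C^2$. Suppose it is $C^k$ with values in this space for some radius $\sigma'\le\sigma/2$. Since $\cF$ is $C^\infty$, equation \eqref{ode} shows that it is $C^{k+1}$ for every smaller radius. By induction and \eqref{embed}, $\theta$ is smooth in time and $\zeta\in C^\infty([0,T];X_{L'})$ for some $L'>0$. By Proposition \ref{regular}(i), the curve is chord-arc and lies above the vortices.

Next we check the constraint. We have $E(0)=0$, and $\im E_t=0$ by \eqref{beq}, so $E$ is real. Also $\fH E=-E$, because $\fH^2=I$. Taking real parts gives
\[
E=-\re(\fH-\HH)E .
\]
Proposition \ref{regular}(i), at a fixed time and with $\sigma=0$, yields $\|E\|_{H^2}\le\frac12\|E\|_{H^2}$. So $E\equiv0$, and Lemma \ref{reduction} provides a smooth Gevrey-2 solution.

\medskip
\noindent\textbf{Step 3: uniqueness.}
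Let $\theta'$ come from another Gevrey-2 solution with the same datum. By Lemma \ref{reduction} and \eqref{Et}, it satisfies \eqref{S} and \eqref{beq}. Suppose that $\theta=\theta'$ on $[0,t_1]$ for some $0\le t_1<T$. Both are $C^1$ with values in $G^3_{\sigma'}\times G^{5/2}_{\sigma'}\times\C^2$ for some $0<\sigma'\le\sigma/2$.

Form the space $\cX$ on $[t_1,t_1+\tau]$ with $\sigma'$ in place of $\sigma$. By \eqref{close}, the common value at $t_1$ satisfies \eqref{D} strictly. By \eqref{mink}, both solutions then lie in $\cD$ when $\tau$ is small. Equation \eqref{beq} has only one solution in $H^2$ at each time, so both solve \eqref{ode}. From \eqref{gain},
\[
\|\theta-\theta'\|_{\cX}\le C\tau\Big(\frac1{\sigma'}+\frac1\eps\Big)\|\theta-\theta'\|_{\cX}.
\]
Hence they agree on $[t_1,t_1+\tau]$ for small $\tau$. By continuity they agree on $[0,T]$.

\medskip
\noindent\textbf{Step 4: the Taylor coefficient.}
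At $\theta_*$ we have $\zeta=u=0$, so $\cL=I$, $J=0$ and $S=2R$. Moreover $r_1=(\alpha+ih+\eps)^{-1}$ and $r_2=(\alpha+ih-\eps)^{-1}$, with $h\ge1$. By \eqref{beq} and \eqref{pair},
\[
b(\theta_*)=2\kappa^2\im\big[r_1r_2(r_1+r_2)\big]=4\kappa^2\im(\alpha+ih(t))^{-3}+O(\eps),
\]
uniformly in $\alpha$ and $t$. Since $b$ is regular, \eqref{close} gives
\[
\|b(\theta)-b(\theta_*)\|_{L^\infty}+\|z_\alpha-1\|_{L^\infty}\le C(\eps+\rho).
\]
Now \eqref{profile} follows from \eqref{taylor}.\qed

\section{Application: the Taylor coefficient changes sign}\label{sign}

\begin{proof}[Proof of Theorem \ref{main}]
Choose
\[
\kappa=\sqrt{\eta_1+2},\qquad h_0=(8\kappa^2/\eta_0)^{1/3},\qquad h_1=1 .
\]
Take $\eps$ and $\rho$ so small that Theorem \ref{thmquant} applies and the error in \eqref{profile} is at most $\eta_0/2$. Let $\mathcal O=\mathcal O_{\eps,\rho}$. At $t=0$, for every $\alpha$,
\[
-\frac{\partial P}{\partial\vec n}\ge1-\frac{4\kappa^2}{h_0^3}-\frac{\eta_0}2=1-\eta_0 .
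\]
At $t=T_0$ and $\alpha=1$, since $\im(1+i)^{-3}=-\frac14$,
\[
-\frac{\partial P}{\partial\vec n}\le1-\kappa^2+\frac{\eta_0}2<-\eta_1 .
\]
For the opposite transition, change the sign of $\kappa$ and exchange $h_0$ and $h_1$.
\end{proof}

\appendix

\section{Data of any size}
To prove Theorem \ref{lwp} we expand around the initial curve instead of the flat one. This requires one more fact about Gevrey functions.

\begin{lemma}\label{wiener}
Let $g\in G^2_{\sigma_0}(\R^d)$ with $0<\sigma_0\le1$ and $d\le2$, and suppose that $1+g$ has no zeros. Then $(1+g)^{-1}-1\in G^3_\sigma$ for small $\sigma>0$. If $d=2$, the same holds for $\log(1+g)$.
\end{lemma}

\begin{proof}
By the chain rule, $(1+g)^{-1}-1\in H^2$. Approximate it in $H^2$ by a function $k$ with compactly supported Fourier transform. Then $g_1=(1+k)(1+g)-1$ belongs to $G^2_{\sigma_0}$ and is as small as we wish in $H^2$. By dominated convergence it is small in $G^2_\sigma$ for small $\sigma$. Now $(1+g)^{-1}=(1+k)\sum_n(-g_1)^n$, and the series converges by Lemma \ref{tools}(a). Decreasing $\sigma$ raises the index from $2$ to $3$.

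If $d=2$, then $1+g$ has a continuous logarithm vanishing at infinity, since the plane is simply connected and the exterior of a disc is connected. This logarithm lies in $H^2$. Approximate it by $k$ as before, put $g_1=e^{-k}(1+g)-1$, and use $\log(1+g)=k+\log(1+g_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lwp}]
Fix a datum. Let $Z=\alpha+\zeta^\circ$ be its curve, $\fH^\circ$ its Hilbert transform, and $\theta^\circ=(\zeta^\circ,u^\circ,z_1^\circ,\dots,z_N^\circ)$ its initial state. The unknown is now $\theta=(\zeta,u,z_1,\dots,z_N)$, so $\cX$ and $\cY$ have $N$ scalar components. Let $\cD$ be the closed ball of radius $\delta$ about $\theta^\circ$ in $\cX$. Constants may depend on the datum.

\medskip
\noindent\textbf{The kernels.}
Apply Lemma \ref{wiener} to $\Delta\zeta^\circ$, to $\zeta^\circ_\alpha$ and to $(\zeta^\circ-z_j^\circ-i)/(\alpha+i)$. We find $\sigma\in(0,1]$ with $\sigma<\sqrt L$ such that $G^3_\sigma$ contains
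\[
\log\Delta Z,\qquad \frac1{\Delta Z}-1,\qquad\frac1{Z_\alpha}-1,\qquad r_j^\circ=\frac1{Z-z_j^\circ},
\]
and hence also $u^\circ$. Their norms only decrease if $\sigma$ is reduced. We have
\[
\Delta z=\Delta Z\,\Big(1+\frac{\Delta(\zeta-\zeta^\circ)}{\Delta Z}\Big),\qquad r_j=\frac{r_j^\circ}{1+r_j^\circ(\zeta-\zeta^\circ-z_j+z_j^\circ)} .
\]
For small $\delta$, the curves in $\cD$ are therefore chord-arc, with distinct vortices below them. As in Proposition \ref{regular}, the maps $\fH$, $r_j$, $V_j$ and $S$ are regular on $\cD$, and $\|\fH-\fH^\circ\|\le1$.

\medskip
\noindent\textbf{The equation for $b$.}
Following the derivation of the Taylor coefficient in \cite{Wu}, we replace $\im$ by the time-independent operator
\[
\Pi f=\tfrac12\im(I-\HH)(Z_\alpha f).
\]
The function $(I-\HH)(Z_\alpha f)$ has its spectrum in $[0,\infty)$, so it is real only if it is zero. Also $Z_\alpha$ and $1/Z_\alpha$ extend to bounded holomorphic functions on the lower half-plane, which $Z$ maps conformally onto $\Omega(0)$. Hence, for $f\in H^2$,
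\begin{equation}\label{kerPi}
\Pi f=0\iff\fH^\circ f=f .
\end{equation}
We define $b$ by $\Pi E_t=0$. By \eqref{Et} this reads
\[
\cL b:=\Pi(I-\fH)(ib\bar z_\alpha)=-\Pi S .
\]
By \eqref{kerPi}, $\Pi(I+\fH^\circ)=0$. So at $\zeta=\zeta^\circ$ we have $\cL b=2\Pi(ib\bar Z_\alpha)=|Z_\alpha|^2b$, and this operator is invertible on $B^2$. For small $\delta$, the Neumann series shows that $b$ is well defined and regular on $\cD$. The right side $\cF$ of \eqref{S} is thus a regular map from $\cD$ to $\cY$, and it is $C^\infty$ at a fixed time.

\medskip
\noindent\textbf{Conclusion.}
By \eqref{embed} and the regularity of $r_j$, the initial state $\theta_0$ of a nearby datum is a Lipschitz function of that datum, with values in $\cX$. Suppose $\|\theta_0-\theta^\circ\|_{\cX}\le\delta/4$. By \eqref{gain}, for small $T$ the map $\theta\mapsto\theta_0+\int_0^t\cF(\theta)$ sends $\cD$ into the concentric ball of radius $\delta/2$ and has Lipschitz constant at most $\frac12$. Its fixed point is a Lipschitz function of $\theta_0$, with values in $\cX$. It is smooth, as in Step 2 of Section \ref{fixed}.

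Since $E(0)=0$ and $\Pi E_t=0$, we have $\fH^\circ E=E$ by \eqref{kerPi}. Together with $\fH E=-E$, this gives $2E=(\fH^\circ-\fH)E$, and so $E\equiv0$. Lemma \ref{reduction} now provides the solution. Every Gevrey-2 solution satisfies \eqref{S} and $\Pi E_t=0$, so the argument of Step 3 of Section \ref{fixed} proves uniqueness.
\end{proof}

\end{document}
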